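\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist{itemsep=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\pL}{\mathrm{L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rZ}{\mathrm{Z}}

\begin{document}
\title{A short proof of the Popovi\'c--Wilson bound for the index of the soluble radical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite group. Popovi\'c and Wilson proved that if, for every $2$-element $u$, the map $g\mapsto[g^{-u},g]$ has at most $\kappa$ non-trivial periodic orbits, then the soluble radical of $G$ has index at most $\kappa^{200+\log\log\kappa}$. We give a short proof of this theorem. A single lemma on wreath products deals with all simple groups of large degree or rank, and an argument with commuting involutions replaces the matrix calculations in the Suzuki groups. No machine computation is needed.
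\smallskip

\noindent AMS classification (2020): 20D10, 20D05, 20F45
\end{abstract}

\section{Introduction}

Solubility of a finite group can be detected by iterating a word map in two variables. Results of this kind were obtained by Bandman, Greuel, Grunewald, Kunyavski\u{\i}, Pfister and Plotkin \cite{BGGKPP} and by Bray, Wilson and Wilson \cite{BWW}, and their dynamical aspect was developed in \cite{BGK}. The maps that occur in \cite{BWW} are
\begin{equation}\label{theta}
\theta_u\colon G\to G,\qquad \theta_u(x)=[x^{-u},x]=x^u\,x^{-1}\,x^{-u}\,x\qquad(u\in G).
\end{equation}
Here $x^u=u^{-1}xu$ and $x^{-u}=(x^u)^{-1}$. All groups in this paper are finite.

We adopt the terminology of Popovi\'c and Wilson \cite{PW}. The set of periodic points of $\theta_u$ is denoted by $\Theta_G(u)$, the cycles of $\theta_u$ other than $\{1\}$ are its \emph{eventual orbits}, and their number is $\beta_G(u)$. We also put
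$$\beta(G)=\max\{\beta_G(u)\mid u\text{ is a $2$-element of }G\}.$$
The theorem of \cite{BWW} says that every non-soluble group has an eventual orbit for some $u$. The main theorem of \cite{PW} makes this quantitative, by bounding the index of the soluble radical $\rR(G)$. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{main}
If $\kappa\geqslant2$ and $G$ is a group with $\beta(G)\leqslant\kappa$, then
$$|G:\rR(G)|\leqslant\kappa^{191+\log\log\kappa}.$$
\end{theorem}

Logarithms are to base $8$, as in \cite{PW}; the statements for the bases $2$ and $e$ are weaker. The constant stated in \cite{PW} is $200$, and no effort is made to optimize it, either there or here. We derive Theorem \ref{main} from two results on simple groups.

\begin{theorem}\label{simple}
Every non-abelian simple group $S$ satisfies $|\Aut(S)|\leqslant\beta(S)^{190}$.
\end{theorem}

\begin{theorem}\label{product}
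If $N$ is a direct product of $n\geqslant1$ non-abelian simple groups, then $\beta(N)\geqslant 8^n/4$.
\end{theorem}

It follows from Theorem \ref{product} and Lemma \ref{basic} below that $G=\rR(G)$ whenever $\beta(G)\leqslant1$. This covers the values $\kappa=0,1$, for which $\log\log\kappa$ is undefined. It also contains the theorem of \cite{BWW}, which we do not assume.

The proof in \cite{PW} computes centralizers in alternating and linear groups, with a division into many cases according to the field. It also extends the matrix calculations of \cite{BWW} for the Suzuki groups, checks nine groups with GAP, and tabulates subgroups of the sporadic groups. Three observations remove the need for this work. First, a subgroup $H\wr\rS_5$ yields $4|H|^2$ eventual orbits, whatever the group $H$. Secondly, if $u$ is the product of commuting involutions $s$ and $t$, then $\theta_u$ sends elements inverted by $s$ to elements inverted by $t$. This lets us treat $\pL_2(2^f)$ and the Suzuki groups together, without matrices. Thirdly, in a group of symmetries of $\theta_u$ that acts freely, the stabilizer of an eventual orbit is cyclic. This gives Theorem \ref{product}, which takes the place of the sharp, computer-assisted inequality $\beta(S)\geqslant8$ of \cite{PW}. We neither use nor reprove that inequality.

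Several ideas are retained from \cite{PW}: the reduction to the socle, the use of $\rC_G(u)$ to move eventual orbits, the orbits of length $2$ in $\rA_5$, and the passage from a group of Lie type to a linear section. Our treatment of $\pL_2(q)$ for odd $q$ is a compact version of arguments in \cite{BWW} and \cite{PW}. Everything that we need about the maps $\theta_u$ is proved below. Like \cite{PW}, we rely on Thompson's list of minimal simple groups, the classification of the finite simple groups, and standard facts about the orders and subgroups of these groups.

\section{Preliminary lemmas and the reduction to simple groups}

Call a subset $X$ of $G\setminus\{1\}$ \emph{closed} for $\theta_u$ if it is non-empty and $\theta_u(X)\subseteq X$. Since $G$ is finite, every closed set contains an eventual orbit.

\begin{lemma}\label{basic}
Let $G$ and $H$ be groups.
\begin{enumerate}
\item[\rm(a)] If $H$ is a section of $G$, then $\beta(H)\leqslant\beta(G)$.
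\item[\rm(b)] If $Y$ is a central subgroup of $G$ and $u\in G$, then $\beta_{G/Y}(uY)\geqslant\beta_G(u)$.
\item[\rm(c)] $\beta(G\times H)\geqslant\beta(G)\beta(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For subgroups there is nothing to prove. A $2$-element of a quotient of $G$ lifts to a $2$-element $u$ of $G$, and the preimages of its eventual orbits are disjoint closed sets for $\theta_u$.

(b) The map $\theta_u$ is constant on cosets of $Y$ and injective on $\Theta_G(u)$. So the quotient map embeds $\Theta_G(u)$ in $\Theta_{G/Y}(uY)$, and it takes cycles to cycles.

(c) As $O$ and $O'$ run over the eventual orbits of $\theta_u$ in $G$ and of $\theta_v$ in $H$, the products $O\times O'$ are disjoint closed sets for $\theta_{(u,v)}$.
\end{proof}

An automorphism of $G$ that fixes $u$, or multiplies it by a central element, commutes with $\theta_u$. The next two lemmas exploit this symmetry.

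\begin{lemma}\label{free}
Let $X$ be closed for $\theta_u$. Suppose that a group $A$ of exponent at most $e$ acts freely on $X$, and that the action commutes with $\theta_u$. Then $X$ contains at least $|A|/e$ eventual orbits.
\end{lemma}

\begin{proof}
The group $A$ permutes the eventual orbits in $X$. The stabilizer of one of them, $O$, acts faithfully on $O$ and commutes with the full cycle $\theta_u|_O$. It is therefore cyclic, and so has order at most $e$.
\end{proof}

\begin{lemma}\label{wreath}
If $G$ has a subgroup $W=H\wr\rS_5=H^5\rtimes\rS_5$, then the derived group $G'$ satisfies $\beta(G')\geqslant4|H|^2$.
\end{lemma}

\begin{proof}
Take $u=(1\,2)(3\,4)$ and $x=(1\,3\,5)$, so that $\langle u,x\rangle=\rA_5\leqslant G'$. Multiplying from left to right, we find
$$\theta_u(x)=(2\,4\,5)(1\,5\,3)(2\,5\,4)(1\,3\,5)=(1\,4\,5),$$
and conjugation by $(3\,4)$ shows that $\theta_u^2(x)=x$.

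If $T\leqslant\rS_5$ has $k$ orbits on $\{1,\dots,5\}$, then $|\rC_W(T)|=|H|^k\,|\rC_{\rS_5}(T)|$. Thus $|\rC_W(u)|=8|H|^3$ and $|\rC_W(\langle u,x\rangle)|=|H|$. So $x$ has $8|H|^2$ conjugates under $\rC_W(u)$. Each of them lies in $G'$ and belongs to an eventual orbit of length $2$.
\end{proof}

The proofs of the following two lemmas are postponed to Section 4.

\begin{lemma}\label{rankone}
Let $S$ be $\pL_2(q)$ with $q\geqslant4$, or $\Sz(q)$ with $q\geqslant8$. Then $\beta_S(u)\geqslant\sqrt q$ for some involution $u\in S$.
\end{lemma}

\begin{lemma}\label{L33}
For the involution $u=\diag(1,-1,-1)$ of $\pL_3(3)=\SL_3(3)$, the map $\theta_u$ has an eventual orbit.
\end{lemma}

\begin{proof}[Proof of Theorem $\ref{product}$]
A non-soluble section of least order in a non-soluble group is \emph{minimal simple}: it is simple and all of its proper subgroups are soluble. By Lemma \ref{basic}(a) we may therefore take $N=L_1\times\dots\times L_n$ with each $L_i$ minimal simple. Thompson \cite[Corollary 1]{Thompson} showed that every minimal simple group $L$ is isomorphic to some $\pL_2(q)$ with $q\geqslant5$, to some $\Sz(q)$ with $q\geqslant8$, or to $\pL_3(3)$. (Recall that $\pL_2(4)\cong\pL_2(5)$.)

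Let $u\in L$ be the involution supplied by Lemma \ref{rankone} or Lemma \ref{L33}. Then $X=\Theta_L(u)\setminus\{1\}$ is closed. Moreover $u$ is fixed by a subgroup $A\leqslant\Aut(L)$ of order $8$ and exponent dividing $4$:
\begin{itemize}
\item for $L=\pL_2(q)$ with $q$ odd, the centralizer of $u$ in $\PGL_2(q)$ is dihedral of order divisible by $8$;
\item for even $q\geqslant8$, the involution $u$ lies in an elementary abelian subgroup of order $q$;
\item for $L=\pL_3(3)$, we conjugate by the eight matrices $\diag(1,M)$ with $M\in\GL_2(3)$ monomial.
\end{itemize}
Any $x\in X$ is periodic, so it lies in every term of the derived series of $\langle u,x\rangle$. Hence $\langle u,x\rangle=L$, and it follows that $A$ acts freely on $X$.

Choose such $u_i$, $X_i$, $A_i$ for each $L_i$. Then $X_1\times\dots\times X_n$ is closed for $\theta_{(u_1,\dots,u_n)}$. The group $A_1\times\dots\times A_n$, of order $8^n$ and exponent dividing $4$, acts freely on it, and Lemma \ref{free} applies.
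\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$, assuming Theorem $\ref{simple}$]
By Lemma \ref{basic}(a) we may suppose that $\rR(G)=1$. Then $G$ acts faithfully by conjugation on its socle $N=S_1\times\dots\times S_n$, where the $S_i$ are non-abelian simple groups. Theorem \ref{simple} and Lemma \ref{basic} give
$$|G|\leqslant n!\prod_{i=1}^n|\Aut(S_i)|\leqslant n!\prod_{i=1}^n\beta(S_i)^{190}\leqslant n!\,\kappa^{190}.$$
Put $\ell=\log\kappa$, so that $\ell^\ell=\kappa^{\log\log\kappa}$. We must show that $n!\leqslant\kappa\,\ell^\ell$. For $n\leqslant1$ this holds because $\ell^\ell>\frac12$ for all $\ell>0$. For $n\geqslant2$, Theorem \ref{product} gives $8^n/4\leqslant\kappa$. Hence $n\leqslant\kappa$ and $1\leqslant n-1\leqslant\ell$, and so $n!\leqslant n(n-1)^{n-1}\leqslant\kappa\,\ell^\ell$.
\end{proof}

We still have to establish Lemmas \ref{rankone} and \ref{L33} and Theorem \ref{simple}. By the classification, a non-abelian simple group is alternating, of Lie type, or sporadic; we count the Tits group as sporadic. Theorem \ref{simple} is proved for these three classes in Lemmas \ref{alternating}, \ref{lie} and \ref{sporadic}.

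\section{Alternating groups}

\begin{lemma}\label{alternating}
If $n\geqslant5$, then $|\Aut(\rA_n)|\leqslant\beta(\rA_n)^{27}$.
\end{lemma}

\begin{proof}
Let $m=\lfloor n/5\rfloor$. Since $\rS_m\wr\rS_5\leqslant\rS_n$, Lemma \ref{wreath} gives $\beta(\rA_n)\geqslant4(m!)^2$. This number is at least $4^m$, because $m!\geqslant2^{m-1}$. It is also at least $m^m$, because $(m!)^2=\prod_{k=1}^mk(m+1-k)$. As $n\leqslant9m$, we obtain
\[|\Aut(\rA_n)|\leqslant2\cdot n!\leqslant n^n\leqslant(16m)^{9m}=(4^m)^{18}(m^m)^9\leqslant\beta(\rA_n)^{27}.\qedhere\]
\end{proof}

\section{Groups of type $\pL_n(q)$ and $\Sz(q)$}

In dimension at least $5$, Lemma \ref{wreath} applies over every field.

\begin{lemma}\label{linear}
For all $m\geqslant1$ and all prime powers $q$ we have $\beta(\pL_{5m}(q))\geqslant q^{m^2+1}$.
\end{lemma}

\begin{proof}
We have $2|\GL_m(q)|\geqslant2(q^m-q^{m-1})^m\geqslant q^{m^2-m+1}$. Since $\GL_m(q)\wr\rS_5\leqslant\GL_{5m}(q)$, Lemmas \ref{basic}(b) and \ref{wreath} give
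\[\beta(\pL_{5m}(q))\geqslant\beta(\SL_{5m}(q))\geqslant q^{2(m^2-m+1)}\geqslant q^{m^2+1}.\qedhere\]
\end{proof}

We turn to the two postponed lemmas.

\begin{proof}[Proof of Lemma $\ref{rankone}$]
For $\pL_2(5)\cong\rA_5\cong\pL_2(4)$, Lemma \ref{wreath} with $H=1$ gives four eventual orbits. So let $q\geqslant7$.

\medskip\noindent\emph{Case} 1: $q$ is even.

Let $P$ be a Sylow $2$-subgroup of $S$ and let $Z=\rZ(P)$. We use two well-known facts, which hold both in $\pL_2(q)$ and in $\Sz(q)$ (see \cite[II.8]{Huppert} and \cite{Suzuki}): the group $Z$ is elementary abelian of order $q$, and
\begin{equation}\label{CP}
\rC_S(g)\leqslant P\quad\text{for all }g\in P\setminus\{1\}.
\end{equation}
Fix $u\in Z\setminus\{1\}$ and define
$$X=\{x\in S\setminus P\mid x^s=x^{-1}\text{ for some }s\in Z\setminus\{1,u\}\}.$$
The group $Z$ acts on $X$ by conjugation, freely by \eqref{CP}. So if $X$ is closed, then Lemma \ref{free} gives $\beta_S(u)\geqslant q/2\geqslant\sqrt q$.

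Being simple, $S$ has an involution $r\notin P$, and then $sr\in X$ for any $s\in Z\setminus\{1,u\}$. Thus $X$ is non-empty. Now let $x\in X$ be inverted by $s\in Z\setminus\{1,u\}$. Note that $x^2\notin P$. Otherwise $x$ would centralize a non-trivial element of $P$, namely $x^2$ if $x^2\neq1$ and $s$ if $x^2=1$.

Put $t=su\in Z\setminus\{1,u\}$ and $y=\theta_u(x)$. Then $x^t=x^{-u}$, so
$$y=[x^t,x]\qquad\text{and}\qquad y^t=[x,x^t]=y^{-1}.$$
To see that $y\in X$, it remains to exclude the possibility that $y\in P$.

Suppose that $y=1$. Then $x$ commutes with $x^t$ and with its inverse $x^u$. So $xx^t$ centralizes $t$ and $xx^u$ centralizes $u$. By \eqref{CP}, $x^2=(xx^t)(xx^u)\in P$, a contradiction.

Suppose that $y\in P\setminus\{1\}$. Then $y=y^t=y^{-1}$. By \eqref{theta}, $y$ is the product of the two involutions $u^{x^{-1}u}$ and $u^x$. So $u^x$ inverts, and hence centralizes, $y$. By \eqref{CP}, $u^x\in P$. Therefore $s$ commutes with $u^x$, and $xsx^{-1}=x^2s$ commutes with $u$. Again \eqref{CP} gives the contradiction $x^2\in P$.

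\medskip\noindent\emph{Case} 2: $q$ is odd.

By Lemma \ref{basic}(b) we may work in $\SL_2(q)$, with the element $u=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Its image in $S$ is an involution, since $u^2=-1$. Let $V$ be the space of matrices $\left(\begin{smallmatrix}b&d\\d&-b\end{smallmatrix}\right)$ over $\F_q$. For $w\in V$ we have $wu=-uw\in V$ and $w^2=-\det w$. Each $x\in\SL_2(q)$ has a unique expression
$$x=a+cu+w\qquad(a,c\in\F_q,\ w\in V),$$
and $a^2+c^2+\nu=1$, where $\nu=\det w$.

Write $\alpha=a+cu$ and $\bar\alpha=a-cu$. Then $w\bar\alpha=\alpha w$, $w\alpha=\bar\alpha w$ and $\alpha\bar\alpha=1-\nu$. Also $x^u=\alpha-w$ and $x^{-1}=\bar\alpha-w$. Hence
\begin{align}
\theta_u(x)&=(\alpha-w)(\bar\alpha-w)\cdot(\bar\alpha+w)(\alpha+w)\notag\\
&=(1-2\nu-2\alpha w)(1-2\nu+2\bar\alpha w)\notag\\
&=(1-2\nu)^2+4\nu\alpha^2+2(1-2\nu)(\bar\alpha-\alpha)w\notag\\
&=(1-8\nu c^2)+8\nu ac\,u-4c(1-2\nu)\,uw.\label{odd}
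\end{align}
Let $X$ consist of those $x$ for which $ac\neq0$ and $2\nu$ is a non-square. For such $x$, the non-squares $2\nu$ and $8\nu c^2$ differ from $1$, so all three coefficients in \eqref{odd} are non-zero. Thus $w$ is replaced by a non-zero multiple of $uw$, and $\nu$ is multiplied by a non-zero square. It follows that $\theta_u$ maps each of the sets
$$X_v=\{a+cu+w\in X\mid w\in\F_qv\cup\F_quv\}\qquad(0\neq v\in V)$$
into itself.

For $\lambda\neq0$ the equation $\xi^2+\eta^2=\lambda$ has $q\pm1\geqslant6$ solutions over $\F_q$, and at most four of them have $\xi\eta=0$. Fix $\nu\neq1$ with $2\nu$ a non-square. Then there are at least $q-1$ elements $v\in V$ with $\det v=\nu$, and there are non-zero $a,c$ with $a^2+c^2=1-\nu$. For each such $v$ the set $X_v$ contains $a+cu+v$, so it is closed. Two of these sets $X_v$, $X_{v'}$ are disjoint unless $v'\in\{\pm v,\pm uv\}$. We therefore have at least $(q-1)/4$ disjoint closed sets.

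Finally, the conjugations by $1$, $u$, $v$, $uv$ form a four-group that preserves $X_v$ and commutes with $\theta_u$. It acts freely on $X_v$, since $u$ changes the sign of $w$, while $v$ and $uv$ change the sign of $c$. By Lemma \ref{free} each of our sets contains at least two eventual orbits. The total is at least $(q-1)/2\geqslant\sqrt q$.
\end{proof}

The non-square condition in Case 2 comes from \cite{BWW}. The pairs $\{s,su\}$ and $\{\F_qv,\F_quv\}$ are coordinate-free forms of the quantities of period two that are used to distinguish orbits in \cite{PW}.

\begin{proof}[Proof of Lemma $\ref{L33}$]
Over $\F_3$, take
$$x=\begin{pmatrix}0&1&1\\1&0&-1\\0&1&0\end{pmatrix},\qquad
x^{-1}=\begin{pmatrix}1&1&-1\\0&0&1\\1&0&-1\end{pmatrix},\qquad
J=J^{-1}=\begin{pmatrix}1&0&0\\0&-1&0\\0&1&1\end{pmatrix}.$$
The automorphism $\gamma\colon g\mapsto J(g^{-1})^{\mathsf T}J$ of $\SL_3(3)$ fixes $u$, and
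$$\theta_u(x)=(x^ux^{-1})(x^{-u}x)=
\begin{pmatrix}-1&0&0\\1&-1&-1\\0&0&1\end{pmatrix}
\begin{pmatrix}-1&-1&-1\\0&1&0\\0&1&-1\end{pmatrix}.$$
Multiplying out gives
$$\theta_u(x)=\begin{pmatrix}1&1&1\\-1&0&0\\0&1&-1\end{pmatrix}=\gamma(x).$$
Since $\gamma$ commutes with $\theta_u$, the orbit of $x$ under $\langle\gamma\rangle$ is closed.
\end{proof}

\section{Arbitrary groups of Lie type}

Let $S$ be a simple group of Lie type, with field parameter $q$ as in the Atlas \cite{Atlas}. Thus the natural module of $\mathrm{U}_d(q)$ is defined over $\F_{q^2}$, and for the Suzuki and Ree groups $q$ is an odd power of $2$ or $3$.

We attach an integer $m$ to $S$. If $S$ is classical, with natural module of dimension $d$, let $r=d$ in the linear case and let $r$ be the Witt index otherwise; put $m=\lfloor r/5\rfloor$. Put $m=1$ for $E_7(q)$ and $E_8(q)$, and $m=0$ for all other exceptional groups. We need three standard facts; see \cite[p.~xvi]{Atlas} for the orders, and \cite{Carter} or \cite[Chapters 3 and 4]{Wilson} for the subgroups.

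\begin{enumerate}
\item[(i)] \emph{$|S|\leqslant q^{(10m+9)^2}$ and $|\Out(S)|\leqslant q^3$.}

For linear, unitary and symplectic groups, $|S|\leqslant q^{d^2}$ and $d\leqslant2r+1$. For orthogonal groups, $|S|\leqslant q^{d(d-1)/2}$ and $d\leqslant2r+2$. In both cases the exponent is at most $(2r+1)^2\leqslant(10m+9)^2$. The groups $E_7(q)$ and $E_8(q)$ have order at most $q^{248}$, and the other exceptional groups have order at most $q^{78}$. The bound for $\Out(S)$ is read from the same table.

\item[(ii)] \emph{If $m\geqslant1$, then $\pL_{5m}(q)$ is a section of $S$.}

This is clear for linear groups. In the other classical groups, the stabilizer of a totally singular $r$-space induces on that space a group containing $\SL_r(q)$. The Dynkin diagrams $E_7$ and $E_8$ contain the diagram $A_4$.

\item[(iii)] \emph{If $q\geqslant4$, then either $S=\Sz(q)$ or $\pL_2(q)$ is a section of $S$.}

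In ${}^2G_2(q)$ an involution has centralizer $2\times\pL_2(q)$. In every other case except $\Sz(q)$, the centres of a suitable pair of opposite root subgroups generate $\SL_2(q)$ or $\pL_2(q)$.
\end{enumerate}

\begin{lemma}\label{lie}
Every simple group $S$ of Lie type satisfies $|\Aut(S)|\leqslant\beta(S)^{190}$.
\end{lemma}

\begin{proof}
If $m\geqslant1$, then $\beta(S)\geqslant q^{m^2+1}$ by (ii) and Lemmas \ref{basic}(a) and \ref{linear}. The result follows from (i), since $2m\leqslant m^2+1$ gives
$$(10m+9)^2+3=100m^2+180m+84\leqslant190(m^2+1).$$
Now let $m=0$. We have $\beta(S)\geqslant\sqrt q$. For $q\geqslant4$ this follows from (iii) and Lemma \ref{rankone}, and for $q\leqslant3$ it holds because $\beta(S)\geqslant2$ by Theorem \ref{product}. So (i) gives $|\Aut(S)|\leqslant q^{84}\leqslant\beta(S)^{168}$.
\end{proof}

\section{Sporadic groups}

\begin{lemma}\label{sporadic}
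If $S$ is sporadic or is the Tits group, then $|\Aut(S)|\leqslant\beta(S)^{181}$.
\end{lemma}

\begin{proof}
The largest of these groups is the Monster, whose order is less than $10^{54}<2^{180}$, and $|\Out(S)|\leqslant2$ for each of them \cite{Atlas}. By Theorem \ref{product}, $\beta(S)\geqslant2$.
\end{proof}

This completes the proof of Theorem \ref{simple}, and with it the proof of Theorem \ref{main}.

\begin{thebibliography}{10}

\bibitem{BGGKPP} T.~Bandman, G.-M.~Greuel, F.~Grunewald, B.~Kunyavski\u{\i}, G.~Pfister and E.~Plotkin, Identities for finite solvable groups and equations in finite simple groups, \emph{Compos. Math.} 142 (2006), 734--764.

\bibitem{BGK} T.~Bandman, F.~Grunewald and B.~Kunyavski\u{\i}, Geometry and arithmetic of verbal dynamical systems on simple groups (with an appendix by N.~Jones), \emph{Groups Geom. Dyn.} 4 (2010), 607--655.

\bibitem{BWW} J.~N.~Bray, J.~S.~Wilson and R.~A.~Wilson, A characterization of finite soluble groups by laws in two variables, \emph{Bull. London Math. Soc.} 37 (2005), 179--186.

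\bibitem{Carter} R.~W.~Carter, \emph{Simple groups of Lie type}, Wiley, London, 1972.

\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, \emph{Atlas of finite groups}, Clarendon Press, Oxford, 1985.

\bibitem{Huppert} B.~Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{PW} D.~Popovi\'c and J.~S.~Wilson, The soluble radical and orbits of certain maps on finite groups, arXiv:2010.03944 (2020).

\bibitem{Suzuki} M.~Suzuki, On a class of doubly transitive groups, \emph{Ann. of Math.} (2) 75 (1962), 105--145.

\bibitem{Thompson} J.~G.~Thompson, Nonsolvable finite groups all of whose local subgroups are solvable, \emph{Bull. Amer. Math. Soc.} 74 (1968), 383--437.

\bibitem{Wilson} R.~A.~Wilson, \emph{The finite simple groups}, Graduate Texts in Mathematics 251, Springer, London, 2009.

\end{thebibliography}

\end{document}
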